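\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oU}{\overline{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
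\newcommand{\vol}{\operatorname{vol}}
\newcommand{\val}{\operatorname{val}}

\subjclass{22E50, 11F70}
\title{Linkage and the Plancherel measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a reductive group over a nonarchimedean local field of residual characteristic $p$, and let $\theta$ be an automorphism of $G$ of prime order $\ell\neq p$. Treumann and Venkatesh conjectured that Tate cohomology realizes Langlands functoriality between the mod $\ell$ representations of $G^\theta$ and those of $G$. We prove that it preserves Harish-Chandra's $\mu$-function, for every $G$, $\theta$ and $\ell$, and that it preserves Shahidi's local coefficients. We deduce that the $\mu$-function is congruent to $1$ modulo every prime dividing $q-1$, where $q$ is the order of the residue field. We also obtain, for all reductive groups, a cyclic base change of degree $\ell$ for mod $\ell$ representations that is compatible with $\mu$-functions and local coefficients.
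\end{abstract}

\maketitle

\section{Introduction}

Fix a nonarchimedean local field $F$, whose residue field has order $q$ and characteristic $p$. Fix also an algebraically closed field $k$ of characteristic $\ell\neq 0,p$, and a square root of $q$ in $k$. Representations are smooth and have coefficients in $k$ unless we say otherwise.

Let $\bG$ be a connected reductive $F$-group, $G=\bG(F)$, and let $P=MU$ and $\oP=M\oU$ be opposite parabolic subgroups. Write $X(M)$ for the torus of unramified characters of $M$. For an irreducible representation $\sigma$ of $M$ and a general $\chi\in X(M)$, the composite of the standard intertwining operators
$$i_P^G(\sigma\chi)\longrightarrow i_{\oP}^G(\sigma\chi)\longrightarrow i_P^G(\sigma\chi)$$
is a scalar $j^G(\sigma)(\chi)$, which is a rational function of $\chi$. With complex coefficients its inverse is Harish-Chandra's $\mu$-function, the density in the Plancherel formula \cite{Wal}. Langlands conjectured that
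\begin{equation}\label{eq:langlands}
\mu(\sigma)=\gamma(0,r\circ\phi_\sigma,\psi_0)\,\gamma(0,r^\vee\circ\phi_\sigma,\psi_0^{-1}).
\end{equation}
Here $\phi_\sigma$ is the parameter of $\sigma$, $r$ is the adjoint action on the dual nilradical, and $\psi_0$ is an additive character of $F$ (see \cite{Sha90}).

Now let $\Gamma=\langle\theta\rangle$ be a group of order $\ell$ acting on $\bG$ by $F$-automorphisms. Put $\Nm=1+\theta+\dots+\theta^{\ell-1}$. The Tate cohomology groups of a $k[\Gamma]$-module $V$ are
$$\rT^0V=\ker(1-\theta)/\Nm V,\qquad \rT^1V=\ker\Nm/(1-\theta)V.$$
An irreducible representation $\Pi$ of $G$ whose class is fixed by $\theta$ extends uniquely to $G\rtimes\Gamma$, and then $G^\theta$ acts on $\rT^i\Pi$. Let $\bH$ be the identity component of $\bG^\theta$ and $H=\bH(F)$. We say that an irreducible representation $\tau$ of $H$ \emph{occurs in} $\rT^*\Pi$ if it is a subquotient of $\rT^0\Pi$ or of $\rT^1\Pi$. Following Treumann and Venkatesh, $\pi$ is \emph{linked} with $\Pi$ if its Frobenius twist $\pi^{(\ell)}=\pi\otimes_{k,\,x\mapsto x^\ell}k$ occurs in $\rT^*\Pi$. They conjectured that linkage is an instance of Langlands functoriality \cite[\S6.3]{TV}.

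Their conjecture and \eqref{eq:langlands} together lead one to expect that linkage preserves $\mu$-functions. This question involves no Langlands parameters, and we answer it for all $\bG$, $\theta$ and $\ell$.

Suppose that $P$ and $M$ are $\theta$-stable. Then $P_H=P\cap H$ is a parabolic subgroup of $H$, with Levi factor $M_H=M\cap H$ and unipotent radical $U^\theta$. Haar measures on $U$ and $U^\theta$ \emph{match} if $\vol(C)=\vol(C^\theta)$ in $k$ for every $\theta$-stable compact open subgroup $C$ of $U$. We use matching measures on $U$, $U^\theta$ and on $\oU$, $\oU^\theta$. The modulus characters $\delta_P$ and $\delta_{P_H}$ agree in $k$ on $M_H$, so
$$\varepsilon=\delta_P^{1/2}\,\delta_{P_H}^{-1/2}$$
is an unramified character of $M_H$ with $\varepsilon^2=1$.

\begin{thm}\label{thm:main}
Let $\sigma$ be a $\theta$-fixed irreducible representation of $M$, and let $\tau$ be an irreducible representation of $M_H$ occurring in $\rT^*\sigma$. For all $\chi$ in a dense open subset of the torus $X(M)^\theta$, both sides of the following equality are defined, and
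$$j^G(\sigma)(\chi)=j^H(\tau\varepsilon)(\chi|_{M_H}).$$
\end{thm}

The automorphism $\theta$ may be inner, the group $\bG^\theta$ may be disconnected, and $\sigma$ need not be cuspidal or generic.

For generic representations there is a finer invariant, Shahidi's local coefficient \cite{Sha81}, from which the Langlands--Shahidi $\gamma$-factors are built. We write $c^G(\sigma)$ for its reciprocal. It depends on a Whittaker datum, and we require this datum to be compatible with $\theta$ (Definition~\ref{def:compatible}).

\begin{thm}\label{thm:local}
In the situation of Theorem~\ref{thm:main}, suppose that $\bG$ is quasisplit and is given a $\theta$-compatible Whittaker datum. If $\tau$ is generic, then $\sigma$ is generic, and
$$c^G(\sigma)(\chi)=c^H(\tau\varepsilon)(\chi|_{M_H})$$
for all $\chi$ in a dense open subset of $X(M)^\theta$.
\end{thm}

The reason for these identities is that, in characteristic $\ell$, a finite $\theta$-invariant sum equals the sum over the fixed points. The intertwining integrals are not finite sums, and their rational continuations on $G$ and on $H$ are constructed separately. To compare them we use a polynomial in a single $\theta$-fixed central element of $M$, which moves any vector into the open Bruhat cell after averaging. The same polynomial then regularizes the integral on $H$.

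Theorem~\ref{thm:main} has content even if $\theta$ is trivial on $M$, since then $\rT^0\sigma=\sigma$. This case gives a statement in which no automorphism appears. We call a Haar measure on a unipotent group \emph{algebraic} if it is the measure $|\omega|$ of an invariant form $\omega$ of top degree defined over $F$, where the ring of integers $\mathfrak o_F$ has volume $1$. Two algebraic measures differ by a power of $q$.

\begin{thm}\label{thm:one}
Suppose that $\ell$ divides $q-1$, and use algebraic measures on $U$ and $\oU$. Then $j^G(\sigma)=1$ for every $\bG$, every $P=MU$ and every irreducible representation $\sigma$ of $M$.
\end{thm}

When $q=1$ in $k$, the functional equation of $\gamma$-factors makes the right side of \eqref{eq:langlands} equal to $1$, whatever the parameter is. So Theorem~\ref{thm:one} is Langlands' formula modulo the primes dividing $q-1$. These include $\ell=2$ whenever $p$ is odd. All our results are congruences, and we do not prove \eqref{eq:langlands} in characteristic zero.

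\subsection{Relation to other work}
The use of Smith theory for $p$-adic groups, including the Brauer restriction of measures and Hecke operators, is due to Treumann and Venkatesh \cite{TV}. Feng \cite{Fen1,Fen2} proved their functoriality conjecture for Fargues--Scholze parameters, under hypotheses on $\bG^\theta$ and $\ell$. To pass from parameters to $\mu$-functions one needs \eqref{eq:langlands}. That formula is available for particular groups such as $\GL_n$, and in positive characteristic \cite{GL}. To our knowledge it is not known for the Fargues--Scholze parameters of a general $p$-adic group. Our proofs of Theorems~\ref{thm:main}--\ref{thm:one} use no parameters.

The closest earlier work is that of Dhar and Nadimpalli \cite{DN1,DN2} on base change for generic representations of $\GL_n$. They compare Rankin--Selberg integrals over the two fields modulo $\ell$. For general groups they have studied Jacquet modules, finiteness and genericity of Tate cohomology \cite{DN3,DN4}, and Lemma~\ref{lem:whittaker} is of the kind proved there.

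The algebraic construction of intertwining operators from the geometric lemma is due to Bernstein and Waldspurger \cite{Wal}, and to Dat \cite{Dat} in characteristic $\ell$. Section~\ref{sec:twists} follows the version of Moss and Trias \cite[Cor.~1.3, Thm.~3.8]{MT}, which uses explicit annihilating polynomials and replaces generic irreducibility by a Schur lemma. We give the proofs because we twist only along a subtorus of $X(M)$. Langlands--Shahidi factors in families are studied in \cite{GK}.

\subsection{An application to cyclic base change}
Let $E/F$ be a cyclic extension of degree $\ell$, and let $\theta$ generate its Galois group. We take $|x|_E^{1/2}=|N_{E/F}x|_F^{1/2}$. On unipotent groups over $E$ and over $F$ we use the measures defined by the same $F$-rational form. Whittaker data are transferred to $E$ by the trace, as explained in Section~\ref{sec:bc}.

\begin{thm}\label{thm:bc}
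Let $\bL$ be a connected reductive $F$-group and $\pi$ an irreducible representation of $\bL(F)$. Then $\pi$ is linked with some $\theta$-fixed irreducible representation $\Pi$ of $\bL(E)$. For every such $\Pi$, and every connected reductive $F$-group $\bH$ having a parabolic subgroup with Levi factor $\bL$,
$$j^{\bH(E)}(\Pi)(\xi)=j^{\bH(F)}(\pi)(\chi)^{\ell}.$$
Here $\xi$ runs over a dense open subset of $X(\bL(E))^\theta$, and $\chi\in X(\bL(F))$ is determined by $\chi^\ell=\xi|_{\bL(F)}$. If $\bH$ is quasisplit and $\pi$ is generic, then $\Pi$ is generic and
$$c^{\bH(E)}(\Pi)(\xi)=c^{\bH(F)}(\pi)(\chi)^{\ell}.$$
\end{thm}

The existence of mod $\ell$ base change lifts, compatible with parameters, goes back to Feng \cite{Fen1,Fen2}. The new assertions are the two identities.

\section{Notation and fixed points}\label{sec:notation}

\subsection{Smooth representations}
Parabolic induction $i_P^G$ and restriction $r_P^G$ are normalized. We use the following facts from \cite[Ch.~II]{Vig}.
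\begin{itemize}
\item Irreducible representations are admissible, and their endomorphisms are scalars.
\item Finitely generated admissible representations have finite length.
\item Parabolic restriction preserves finite length.
\item The geometric lemma holds over any field containing $k$.
\end{itemize}
We write $M^0$ for the subgroup generated by the compact subgroups of $M$, so that $X(M)=\Hom(M/M^0,k^\times)$. For a pro-$p$ group $C$ and a smooth character $\psi$ of $C$, we write $e_{C,\psi}$ for the projector $v\mapsto\vol(C)^{-1}\int_C\psi(g)^{-1}gv\,dg$. We omit $\psi$ when it is trivial.

\subsection{Integration}
For a $k[\Gamma]$-module $V$, write $\rT^iV=\rZ^iV/\rB^iV$, where
$$\rZ^0V=\ker(1-\theta),\quad \rB^0V=\Nm V,\quad \rZ^1V=\ker\Nm,\quad \rB^1V=(1-\theta)V.$$
A short exact sequence of $k[\Gamma]$-modules gives a $2$-periodic long exact sequence of Tate cohomology groups. If $\Gamma$ also acts on a set $X$, it acts on functions $\phi:X\to V$ by $(\theta\phi)(x)=\theta(\phi(\theta^{-1}x))$. The next lemma is standard in Smith theory (compare \cite{TV}).

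\begin{lemma}\label{lem:smith}
Let $X$ be a topological group with an open pro-$p$ subgroup, on which $\Gamma$ acts by continuous automorphisms. Give $X$ a $k$-valued left Haar measure.
\begin{enumerate}[(i)]
\item If $C$ is a $\theta$-stable open pro-$p$ subgroup, then $(X/C)^\theta=X^\theta/C^\theta$.
\item There is a unique left Haar measure on $X^\theta$ with $\vol(C^\theta)=\vol(C)$ for all such $C$.
\item If $\phi\in\rZ^i\,C_c^\infty(X,V)$, then $\phi(X^\theta)\subseteq\rZ^iV$ and
$$\int_X\phi\equiv\int_{X^\theta}\phi\pmod{\rB^iV}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $xC$ be a $\theta$-stable coset. For each $\theta$-stable open normal subgroup $C'$ of $C$, the set $xC/C'$ has $p$-power order, so it contains a fixed point. By compactness, $xC$ contains a fixed point.

(ii) If $C'\subseteq C$ are two such subgroups, then (i) gives
$$[C:C']\equiv|(C/C')^\theta|=[C^\theta:C'^\theta]\pmod\ell.$$
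So the normalization does not depend on $C$.

(iii) The first claim is clear. Choose $C$ so that $\phi$ is right $C$-invariant, and write the integral as a sum over $X/C$. By (i) and (ii), the fixed cosets contribute $\int_{X^\theta}\phi$. A free orbit contributes a multiple of $\sum_n\phi(\theta^nx)$. If $i=0$, this sum is $\Nm(\phi(x))$. If $i=1$, it is congruent modulo $(1-\theta)V$ to $\sum_n\theta^{-n}\phi(\theta^nx)=(\Nm\phi)(x)=0$.
\end{proof}

\subsection{Parabolic subgroups}\label{subsec:parabolic}
Since $\ell$ is invertible in $F$, the group $\bG^\theta$ is smooth and $\bH$ is reductive \cite[Thm.~2.1]{PY}. Let $P$ and $M$ be $\theta$-stable. Choose a cocharacter of the split center of $\bM$ that is positive on the roots in $U$, and let $\lambda$ be the sum of its $\Gamma$-conjugates. Then $\lambda$ is again positive on these roots, so $P$, $M$ and $U$ are the subgroups of $G$ attached to $\lambda$.

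As $\lambda$ is fixed by $\theta$, it is a cocharacter of $\bH$. The subgroups of $H$ attached to it are $P_H$, $M_H$ and $U_H=U\cap H$. We have $U_H=U^\theta$, because $t\mapsto\lambda(t)u\lambda(t)^{-1}$ joins any $u\in U^\theta$ to $1$ inside $\bG^\theta$. The same holds for $\oP$. By uniqueness of the factorization in $P\oU$, it follows that
\begin{equation}\label{eq:cell}
H\cap P\oU=P_H\oU_H .
\end{equation}

Applying Lemma~\ref{lem:smith}(ii) to subgroups $C$ and $mCm^{-1}$ of $U$, with $m\in M_H$, gives $\delta_P(m)=\delta_{P_H}(m)$ in $k$. Hence $\varepsilon^2=1$, and on $M_H$ we have
\begin{equation}\label{eq:modulus}
\delta_Q^{1/2}=\varepsilon\,\delta_{Q_H}^{1/2}\qquad\text{for } Q=P \text{ and for } Q=\oP.
\end{equation}

Every compact subset of a unipotent radical lies in a compact open subgroup. A $\theta$-stable unipotent radical is therefore an increasing union of $\theta$-stable open pro-$p$ subgroups.

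\section{Regular twists and intertwining operators}\label{sec:twists}

No automorphism is involved in this section. Let $P=MU$ be the parabolic subgroup attached to an $F$-cocharacter $\lambda$ of $\bG$. Fix a uniformizer $\varpi$ and put $a=\lambda(\varpi)$, a central element of $M$.

\subsection{Regular characters}
Let $\Lambda$ be a free abelian group of finite rank, and let $\Psi:M/M^0\to\Lambda$ be a homomorphism. We regard $\Psi$ as a character of $M$ with values in the fraction field $\KK$ of $k[\Lambda]$.

\begin{definition}
We call $\Psi$ \emph{regular} if $\Psi(\lambda'(\varpi))\neq\Psi(a)$ for every $F$-cocharacter $\lambda'\neq\lambda$ of $\bM$ that is $G$-conjugate to $\lambda$.
\end{definition}

\begin{lemma}\label{lem:regular}
Let $\alpha$ be the character $\det(\Ad|\operatorname{Lie}U)$ of $\bM$. If $\val\circ\alpha:M\to\mathbb Z$ is trivial on the kernel of $\Psi$, then $\Psi$ is regular.
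\end{lemma}

\begin{proof}
Let $\lambda'$ be an $F$-cocharacter of $\bM$ that is $G$-conjugate to $\lambda$, with $\Psi(\lambda'(\varpi))=\Psi(a)$. Then $\langle\alpha,\lambda-\lambda'\rangle=0$. Choose a maximal split torus of $\bM$ containing the image of $\lambda'$, and a system of positive roots containing the roots in $U$. Then $\lambda$ is dominant and $\lambda'$ lies in its Weyl orbit. So $\lambda-\lambda'$ is a nonnegative combination of simple coroots.

The character $\alpha$ vanishes on the simple coroots of $\bM$ and is positive on the other simple coroots. Thus $\lambda-\lambda'$ lies in the span of the coroots of $\bM$. It is therefore orthogonal to $\lambda$ for a Weyl-invariant inner product. Since $\lambda$ and $\lambda'$ have the same length, they are equal.
\end{proof}

\subsection{Intertwining operators}
Let $\sigma$ be an irreducible representation of $M$ with central character $\omega_\sigma$. Let $\sigma_\Psi$ be the twist of $\sigma\otimes_k\KK$ by $\Psi$, and put $I_Q=i_Q^G(\sigma_\Psi)$ for $Q=P,\oP$. Let $I_P^\circ\subseteq I_P$ be the space of functions supported in $P\oU$. Their restrictions to $\oU$ have compact support. Define $I_{\oP}^\circ$ in the same way. Finally, put
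$$z=\delta_{\oP}^{1/2}(a)\,\omega_\sigma(a)\,\Psi(a)\in\KK^\times.$$

\begin{prop}\label{prop:J}
Suppose that $\Psi$ is regular.
\begin{enumerate}[(i)]
\item There is a polynomial $\beta\in k[\Lambda][Y]$ with $\beta(z)\neq0$ and with the following property: for each $f\in I_P$, we have $e_C\beta(a)f\in I_P^\circ$ for all sufficiently large compact open subgroups $C$ of $\oU$.
\item There is a unique $\KK[G]$-linear map $J_{\oP|P}:I_P\to I_{\oP}$ such that $(J_{\oP|P}f)(1)=\int_{\oU}f$ for all $f\in I_P^\circ$.
\item Let $f\in I_P$, let $\gamma\in\KK[Y]$, and let $C$ be a compact open subgroup of $\oU$. If $e_C\gamma(a)f\in I_P^\circ$, then
$$\gamma(z)\,(J_{\oP|P}f)(1)=\int_{\oU}e_C\gamma(a)f.$$
\item $\End_{\KK[G]}(I_P)=\KK$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q$ be $P$ or $\oP$. By the geometric lemma, $r_Q^GI_P$ has a filtration indexed by the double cosets $W_M\backslash W_G/W_M$ of the relative Weyl group. The piece attached to the trivial double coset is $\sigma_\Psi$. For $Q=P$ it is the quotient given by evaluation at $1$. For $Q=\oP$ it is the image of $I_P^\circ$, identified with $\sigma_\Psi$ by integration over $\oU$.

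Let $w$ represent another double coset. Its piece is parabolically induced from a conjugate of a Jacquet module of $\sigma_\Psi$, taken with respect to a parabolic subgroup of $M$ with Levi factor $M\cap wMw^{-1}$. The element $a$ acts on this piece through the action of $a_w=waw^{-1}$ on that Jacquet module. The corresponding Jacquet module of $\sigma$ has finite length, and $a_w$ is central in $M\cap wMw^{-1}$. So $f_w(a_w)$ kills it for some nonzero $f_w\in k[Y]$. It follows that $f_w(\Psi(a_w)^{-1}a)$ kills the piece attached to $w$.

Put $\beta_Q(Y)=\prod_{w\neq1}f_w(\Psi(a_w)^{-1}Y)$. Then $\beta_Q(a)$ acts on $\sigma_\Psi$ by the scalar
\begin{equation}\label{eq:b}
b_Q=\prod_{w\neq1}f_w\bigl(\omega_\sigma(a)\,\Psi(aa_w^{-1})\bigr).
\end{equation}
As $w\notin W_M$, we have $w\lambda\neq\lambda$. By regularity $\Psi(aa_w^{-1})$ is a nontrivial element of $\Lambda$, so it is transcendental over $k$. Hence $b_Q\neq0$.

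Take $Q=\oP$. The operator $\beta_{\oP}(a)$ maps $r_{\oP}^GI_P$ into the image of $I_P^\circ$. Set $\beta(Y)=\beta_{\oP}(\delta_{\oP}^{-1/2}(a)Y)$, so that $\beta(z)=b_{\oP}$. For $f\in I_P$, the function $\beta(a)f$ is then the sum of an element of $I_P^\circ$ and finitely many elements $uf'-f'$ with $u\in\oU$. The projector $e_C$ preserves $I_P^\circ$, and for large $C$ it kills the other terms. This proves (i).

Moreover $b_{\oP}^{-1}\beta_{\oP}(a)$ is the only $M$-equivariant projection of $r_{\oP}^GI_P$ onto its subrepresentation $\sigma_\Psi$. By Frobenius reciprocity this proves (ii). The map $f\mapsto(J_{\oP|P}f)(1)$ is $\oU$-invariant, and it turns the action of $a$ into multiplication by $z$. This proves (iii).

Now take $Q=P$. The kernel of $r_P^GI_P\to\sigma_\Psi$ is killed by $\beta_P(a)$, and $b_P\neq0$. So this kernel has no nonzero map to $\sigma_\Psi$. Hence $\End_{\KK[G]}(I_P)=\End_{\KK[M]}(\sigma_\Psi)=\KK$.
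\end{proof}

Regularity is unchanged if we replace $\lambda$ by $-\lambda$, so $J_{P|\oP}$ is also defined. By (iv), the composite $J_{P|\oP}J_{\oP|P}$ is a scalar $j^G(\sigma,\Psi)\in\KK$.

\subsection{Specialization}
The identity map $\Psi_M$ of $M/M^0$ is regular by Lemma~\ref{lem:regular}. By definition, the rational function $j^G(\sigma)$ on $X(M)$ is $j^G(\sigma,\Psi_M)$.

\begin{lemma}\label{lem:special}
Let $\Psi$ be regular, and let $R$ be the localization of $k[M/M^0]$ at the kernel of $k[M/M^0]\to k[\Lambda]$. Then $j^G(\sigma)$ belongs to $R$, and its image in $\KK$ is $j^G(\sigma,\Psi)$.
\end{lemma}

\begin{proof}
Form $\beta$ and $z$ for $\Psi_M$. By \eqref{eq:b} and the regularity of $\Psi$, the element $\beta(z)$ is a unit of $R$. Parts (i) and (iii) of Proposition~\ref{prop:J}, applied to the translates of a function, show that $J_{\oP|P}$ preserves functions with values in $\sigma\otimes R$. Apply (iii) again over $\KK$, taking for $\gamma$ the image of $\beta$. This shows that $J_{\oP|P}$ commutes with $R\to\KK$. The same holds for $J_{P|\oP}$. Now apply the composite to a function $f$ with values in $\sigma\otimes R$ and with $f(1)=v\otimes1\neq0$.
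\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take the $\theta$-fixed cocharacter $\lambda$ of Subsection~\ref{subsec:parabolic}, so that $a\in M_H$. Let $\Lambda$ be the quotient of the coinvariants $(M/M^0)_\Gamma$ by their torsion subgroup, and let $\Psi:M/M^0\to\Lambda$ be the projection. That torsion subgroup is killed by $\ell$, so $X(M)^\theta=\Hom(\Lambda,k^\times)$.

Since $\val\circ\alpha$ is $\theta$-invariant, $\Psi$ is regular by Lemma~\ref{lem:regular}. Its restriction to $M_H$, which we also call $\Psi$, is regular for $H$, because cocharacters that are conjugate under $H$ are conjugate under $G$. By Lemma~\ref{lem:special}, it suffices to prove that
\begin{equation}\label{eq:goal}
j^G(\sigma,\Psi)=j^H(\tau\varepsilon,\Psi).
\end{equation}

\subsection{Restriction to the fixed group}
As $\Psi$ is $\theta$-invariant, $\Gamma$ acts $\KK$-linearly on $\sigma_\Psi$, and hence on $I_P$ and $I_{\oP}$. Choose $i$ and $M_H$-subrepresentations $W''\subset W'$ of $W=\rT^i\sigma$ with $W'/W''=\tau$. We have $\rT^i\sigma_\Psi=W\otimes\KK$.

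Let $Q$ be $P$ or $\oP$. For $f\in\rZ^iI_Q$ and $h\in H$, the vector $f(h)$ lies in $\rZ^i\sigma_\Psi$. Let $V_Q$ be the set of those $f\in\rZ^iI_Q$ for which the class of $f(h)$ lies in $W'\otimes\KK$ for all $h\in H$. It is a $\KK[H]$-module. For $f\in V_Q$, let $(\rho f)(h)$ be the image of this class in $\tau\otimes\KK$. By \eqref{eq:modulus} we obtain a $\KK[H]$-linear map
$$\rho:V_Q\longrightarrow I_{Q_H}:=i_{Q_H}^H\bigl((\tau\varepsilon)_\Psi\bigr).$$
By \eqref{eq:cell} and its analogue for $\oP$, it sends $V_Q\cap I_Q^\circ$ into $I_{Q_H}^\circ$.

We will need some explicit elements of $V_P$. Let $v\in\rZ^i\sigma$ have its class in $W'$, and let $C$ be a $\theta$-stable compact open subgroup of $\oU$. Let $f_{v,C}\in I_P$ be the function supported in $PC$ and equal to $v$ on $C$. It lies in $\rZ^iI_P$, and $H\cap PC=P_HC^\theta$ by \eqref{eq:cell}. Hence $f_{v,C}\in V_P$, and $(\rho f_{v,C})(1)$ is the image of $v$ in $\tau$. In particular, $\rho$ is nonzero on $V_P$.

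\begin{lemma}\label{lem:average}
Let $C$ be a $\theta$-stable closed pro-$p$ subgroup of $G$ with $C^\theta\subseteq H$, and let $\psi$ be a $\theta$-invariant smooth character of $C$. Then $e_{C,\psi}$ preserves $V_Q$, and $\rho\circ e_{C,\psi}=e_{C^\theta,\psi}\circ\rho$.
\end{lemma}

\begin{proof}
The operator $e_{C,\psi}$ commutes with $\theta$, so it preserves $\rZ^iI_Q$. Let $f\in V_Q$ and $h\in H$. Applying Lemma~\ref{lem:smith} to the function $g\mapsto\psi(g)^{-1}f(hg)$ on $C$ gives
$$(e_{C,\psi}f)(h)\equiv(e_{C^\theta,\psi}f)(h)\pmod{\rB^i\sigma_\Psi}.$$
Both claims follow.
\end{proof}

\subsection{Comparison of the operators}

\begin{prop}\label{prop:compare}
The operator $J_{\oP|P}$ maps $V_P$ into $V_{\oP}$, and $\rho\circ J_{\oP|P}=J_{\oP_H|P_H}\circ\rho$ on $V_P$.
\end{prop}

\begin{proof}
Write $J=J_{\oP|P}$. The Haar measure of $\oU$ is $\theta$-invariant, so $J$ commutes with $\theta$ by the uniqueness in Proposition~\ref{prop:J}(ii). Thus $J$ maps $\rZ^iI_P$ into $\rZ^iI_{\oP}$.

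Let $f\in V_P$, and take $\beta$ as in Proposition~\ref{prop:J}(i) for the group $G$. Choose a $\theta$-stable compact open subgroup $C$ of $\oU$ so large that $f'=e_C\beta(a)f$ lies in $I_P^\circ$. Since $a\in H$, Lemma~\ref{lem:average} shows that $f'\in V_P$ and that
\begin{equation}\label{eq:rho}
e_{C^\theta}\beta(a)\rho f=\rho f'\in I_{P_H}^\circ.
\end{equation}
By Proposition~\ref{prop:J}(iii) and Lemma~\ref{lem:smith}(iii),
$$\beta(z)\,(Jf)(1)=\int_{\oU}f'\equiv\int_{\oU_H}f'\pmod{\rB^i\sigma_\Psi}.$$
So the class of $(Jf)(1)$ lies in $W'\otimes\KK$, and its image in $\tau\otimes\KK$ is
$$\beta(z)^{-1}\int_{\oU_H}\rho f'.$$

The element $a$ acts on $\tau$ by $\omega_\sigma(a)$. By \eqref{eq:modulus}, the scalar $z$ attached to $(H,\tau\varepsilon)$ is therefore the same as the one attached to $(G,\sigma)$. In view of \eqref{eq:rho}, we may apply Proposition~\ref{prop:J}(iii) to $H$ with $\gamma=\beta$. It shows that the last displayed expression is $(J_{\oP_H|P_H}\rho f)(1)$. Replacing $f$ by $hf$ for $h\in H$ completes the proof.
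\end{proof}

The proposition also holds with $P$ and $\oP$ exchanged. For $f\in V_P$ we obtain
$$j^G(\sigma,\Psi)\,\rho f=\rho\bigl(J_{P|\oP}J_{\oP|P}f\bigr)=J_{P_H|\oP_H}J_{\oP_H|P_H}\,\rho f=j^H(\tau\varepsilon,\Psi)\,\rho f.$$
Since $\rho$ is nonzero on $V_P$, this proves \eqref{eq:goal} and Theorem~\ref{thm:main}. \qed

\begin{example}
The character $\varepsilon$ cannot be omitted. Let $\ell$ be an odd prime dividing $q+1$, and let $F'/F$ be the unramified quadratic extension. Take $\zeta\in F'^\times\subset\GL_2(F)$ of order $\ell$, and let $\theta$ be conjugation by $\operatorname{diag}(\zeta,1,1)$ on $G=\GL_4(F)$. Then $H=F'^\times\times\GL_2(F)$. Take $M=\GL_3(F)\times F^\times$, let $\sigma$ and $\tau$ be trivial, and let $\chi(g,t)=x^{\val t}$. Give the integral points of the unipotent radicals volume $1$. Computing on spherical vectors gives
$$j^G(1)(\chi)=\frac{(1-q^{-2}x)(1-q^{-2}x^{-1})}{(1-qx)(1-qx^{-1})},\qquad
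j^H(1)(\chi)=\frac{(1-q^{-1}x)(1-q^{-1}x^{-1})}{(1-x)(1-x^{-1})}.$$
As $q=-1$ in $k$, these functions differ by the substitution $x\mapsto-x$. This is the effect of twisting by $\varepsilon$.
\end{example}

\section{Local coefficients}\label{sec:local}

\subsection{Definition}
Let $\bG$ be quasisplit. Let $N$ be the unipotent radical of a Borel subgroup contained in $P$. Put $N_M=N\cap M$ and $N'=N_M\oU$. A \emph{Whittaker datum} consists of $N$, a nondegenerate character $\psi$ of $N$, and an element $w\in G$ with $w^{-1}Nw=N'$. We require that the character $\psi'(n)=\psi(wnw^{-1})$ of $N'$ agree with $\psi$ on $N_M$.

For irreducible $\sigma$, the space of twisted coinvariants $\sigma_{N_M,\psi}$ has dimension at most one (see \cite{DHKM2,GK} for modular coefficients). We call $\sigma$ \emph{generic} if this space is nonzero. In that case, fix a nonzero $\eta\in\Hom_{N_M}(\sigma,\psi)$.

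Rodier's theorem \cite{Rod,CS} states that
\begin{equation}\label{eq:rodier}
(I_{\oP}/I_{\oP}^\circ)_{N,\psi}=0,\qquad (I_P/I_P^\circ)_{N',\psi'}=0.
\end{equation}
Its proof uses only the Bruhat decomposition and the exactness of twisted coinvariants, so it is valid over $\KK$. It follows that $\Hom_N(I_{\oP},\psi)$ and $\Hom_{N'}(I_P,\psi')$ are lines. They are spanned by the functionals $\Omega$ and $\Omega'$ given on $I_{\oP}^\circ$ and $I_P^\circ$, respectively, by
$$\Omega(f)=\int_U\eta(f(u))\,\psi(u)^{-1}\,du,\qquad
\Omega'(f)=\int_{\oU}\eta(f(u))\,\psi'(u)^{-1}\,du.$$
For regular $\Psi$ there is thus a unique $c^G(\sigma,\Psi)\in\KK$ such that
\begin{equation}\label{eq:c}
\Omega(J_{\oP|P}f)=c^G(\sigma,\Psi)\,\Omega'(w^{-1}f)\qquad\text{for all } f\in I_P.
\end{equation}
We put $c^G(\sigma)=c^G(\sigma,\Psi_M)$. Shahidi's local coefficient is its inverse.

By \eqref{eq:rodier}, for $f\in I_{\oP}$ we have $e_{C,\psi}f\in I_{\oP}^\circ$ for every large compact open subgroup $C$ of $N$. So $\Omega(f)=\Omega(e_{C,\psi}f)$ is given by a finite sum, and the same is true of $\Omega'$. In the notation of Lemma~\ref{lem:special}, both functionals therefore commute with $R\to\KK$. Apply \eqref{eq:c} to a function $f$ with values in $\sigma\otimes R$ and with $\Omega'(w^{-1}f)=1$. We find that Lemma~\ref{lem:special} holds with $c^G$ in place of $j^G$.

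\subsection{Proof of Theorem~\ref{thm:local}}

\begin{definition}\label{def:compatible}
A Whittaker datum $(N,\psi,w)$ is \emph{$\theta$-compatible} if the following conditions hold:
\begin{itemize}
\item $N$ comes from a $\theta$-stable Borel pair, and $w\in H$;
\item $\psi$ is $\theta$-invariant, and its restriction to $N^\theta$ is nondegenerate.
\end{itemize}
\end{definition}

By Subsection~\ref{subsec:parabolic}, $N^\theta$ is then the unipotent radical of a Borel subgroup of $H$. We use the Whittaker datum $(N^\theta,\psi|_{N^\theta},w)$ for $H$. We keep the notation of Section~\ref{sec:proof} and assume that $\tau$ is generic.

\begin{lemma}\label{lem:whittaker}
The representation $\sigma$ is generic. The functional $\eta$ vanishes on $\rB^i\sigma$, and it induces a nonzero Whittaker functional on $\tau=W'/W''$.
\end{lemma}

\begin{proof}
Suppose that $v\in\rZ^i\sigma$ has image zero in $\sigma_{N_M,\psi}$. Then $e_{C,\psi}v=0$ for some $\theta$-stable compact open subgroup $C$ of $N_M$. By Lemma~\ref{lem:smith}, $e_{C^\theta,\psi}$ kills the class of $v$ in $W$. So $v$ has image zero in $W_{N_M^\theta,\psi}$. The latter space is nonzero, because $\tau$ is generic and twisted coinvariants are exact. Hence $\sigma$ is generic.

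The group $\Gamma$ acts trivially on the line $k\eta$, since $k$ has characteristic $\ell$. So $\eta$ kills $\rB^i\sigma$ and defines a linear form on $W_{N_M^\theta,\psi}$. By the first paragraph this form is injective, and therefore $W_{N_M^\theta,\psi}$ is a line. By exactness, the twisted coinvariants of $W''$ vanish and those of $W'$ fill this line.
\end{proof}

Use this functional on $\tau$ to define $\Omega_H$ and $\Omega'_H$. Let $f\in V_{\oP}$, and choose a $\theta$-stable compact open subgroup $C$ of $N$ with $f'=e_{C,\psi}f\in I_{\oP}^\circ$. By Lemma~\ref{lem:average}, we have $f'\in V_{\oP}$ and $\rho f'=e_{C^\theta,\psi}\rho f\in I_{\oP_H}^\circ$. By Lemmas~\ref{lem:smith} and~\ref{lem:whittaker},
$$\Omega(f)=\int_U\eta(f'(u))\psi(u)^{-1}du=\int_{U_H}\eta(f'(u))\psi(u)^{-1}du=\Omega_H(\rho f')=\Omega_H(\rho f).$$
In the same way, $\Omega'=\Omega_H'\circ\rho$ on $V_P$.

Since $w\in H$, Proposition~\ref{prop:compare} now gives, for $f\in V_P$,
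\begin{align*}
c^G(\sigma,\Psi)\,\Omega'(w^{-1}f)&=\Omega(J_{\oP|P}f)=\Omega_H(J_{\oP_H|P_H}\rho f)\\
&=c^H(\tau\varepsilon,\Psi)\,\Omega'(w^{-1}f).
\end{align*}
Take $f=wf_{v,C}$, where $v$ has its class in $W'$, $\eta(v)\neq0$, and $C\subseteq\oU\cap\ker\psi'$. Then $\Omega'(w^{-1}f)=\vol(C)\eta(v)\neq0$. So $c^G(\sigma,\Psi)=c^H(\tau\varepsilon,\Psi)$, and the theorem follows by specialization. \qed

\section{Primes dividing $q-1$}\label{sec:one}

We first compare matching measures with algebraic ones.

\begin{lemma}\label{lem:algebraic}
Let $P=MU$ be $\theta$-stable. The measure on $U^\theta$ that matches an algebraic measure on $U$ is algebraic.
\end{lemma}

\begin{proof}
Let $\mathfrak u=\operatorname{Lie}U$. Choose an analytic chart $x$ from a neighborhood of $1\in U$ to $\mathfrak u$, with $x(1)=0$ and with differential the identity. After replacing it by $\ell^{-1}\sum_n\theta^{-n}\circ x\circ\theta^n$, we may assume that $x$ is $\Gamma$-equivariant. It then restricts to a chart from $U^\theta$ to $\mathfrak u^\theta$.

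Let $D$ be the inverse image of a small $\theta$-stable $\mathfrak o_F$-lattice of $\mathfrak u$. For algebraic measures on $U$ and $U^\theta$, the volumes of $D$ and $D^\theta$ are powers of $q$. For matching measures the two volumes are equal, by Lemma~\ref{lem:smith}(iii) applied to the characteristic function of $D$. So the matching measure is a power of $q$ times an algebraic measure, and is itself algebraic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We argue by induction on $\dim U$. If $U$ is trivial, both intertwining operators are the identity, since $q=1$ in $k$.

Suppose that $U$ is nontrivial. Then the image of $\bM$ in the adjoint group of $\bG$ has a nontrivial split central torus. As $\ell$ divides $q-1$, this torus has an $F$-point $s$ of order $\ell$. Let $\theta=\Ad(s)$. It stabilizes $P$ and is trivial on $M$. It is not trivial on $U$, for otherwise every root would be trivial on $s$. Thus $M_H=M$ and $\dim U_H<\dim U$.

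Let $\theta$ act trivially on $\sigma$. Then $\rT^0\sigma=\sigma$ and $X(M)^\theta=X(M)$, so Theorem~\ref{thm:main} gives $j^G(\sigma)=j^H(\sigma\varepsilon)$. The measures on the right are algebraic by Lemma~\ref{lem:algebraic}. By induction, the right side is $1$.
\end{proof}

Let $\widetilde\sigma$ be an integral irreducible representation of $M$ over $\overline{\mathbb Q}_\ell$. Then $j^G(\widetilde\sigma)$ is a quotient of two elements of $\overline{\mathbb Z}_\ell[M/M^0]$, and the denominator can be chosen with nonzero reduction. The reduction of $j^G(\widetilde\sigma)$ is $j^G(\sigma)$, for any constituent $\sigma$ of the reduction of $\widetilde\sigma$. These facts follow from \cite[Cor.~5.4, Prop.~6.3]{MT}, applied to a stable lattice. Theorem~\ref{thm:one} therefore gives a congruence in characteristic zero.

\begin{corollary}
If $\ell$ divides $q-1$ and the measures are algebraic, then $j^G(\widetilde\sigma)$ is congruent to $1$ modulo the maximal ideal of $\overline{\mathbb Z}_\ell$.
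\end{corollary}

\section{Cyclic base change}\label{sec:bc}

\subsection{Existence of linked representations}
We use the following finiteness theorem \cite{DHKM1}. If $V$ is a finitely generated representation of $G$, then $V$ is noetherian, and the image $\cZ_V$ of the Bernstein center in $\End_G(V)$ is a finitely generated $k$-algebra. Moreover, $V^C$ is a finite $\cZ_V$-module for each compact open subgroup $C$. The idea of producing lifts from finiteness over the center comes from \cite{Fen1}.

\begin{prop}\label{prop:exists}
For any $\bG$ and $\theta$, every irreducible representation $\tau$ of $H$ occurs in $\rT^*\Pi$ for some $\theta$-fixed irreducible representation $\Pi$ of $G$.
\end{prop}

\begin{proof}
Choose a $\theta$-stable open pro-$p$ subgroup $C$ of $G$ with $C^\theta\subseteq H$ and $\tau^{C^\theta}\neq0$. Put $V_0=C_c^\infty(G/C)$ and $\cZ=(\cZ_{V_0})^\Gamma$. The algebra $\cZ$ is finitely generated, and $\cZ_{V_0}$ is finite over it. It acts on every $G\rtimes\Gamma$-subquotient $V$ of $V_0$, and hence on $\rT^iV$. By Lemma~\ref{lem:smith}, $e_C$ acts on $\rT^iV$ as $e_{C^\theta}$. So $(\rT^iV)^{C^\theta}=\rT^i(V^C)$ is a finite $\cZ$-module.

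By Lemma~\ref{lem:smith}(i), we have $\rT^0V_0=C_c^\infty(G^\theta/C^\theta)$. As $H$ has finite index in $G^\theta$, the space $\Hom_H(\rT^0V_0,\tau)$ is nonzero and finite-dimensional. An eigenvector for $\cZ$ in this space makes $\tau$ a $\cZ[H]$-quotient of $\rT^0V_0$, killed by a maximal ideal $\mathfrak m$ of $\cZ$.

Say that a $G\rtimes\Gamma$-subquotient $V$ of $V_0$ \emph{detects} $\tau$ if this simple $\cZ[H]$-module is a subquotient of $\rT^iV$ for some $i$. Among the $V$ that detect $\tau$, choose one whose annihilator $\mathfrak a\subseteq\cZ$ is maximal. Then $\mathfrak a\subseteq\mathfrak m$. We claim that $\mathfrak a=\mathfrak m$.

Suppose that $x\in\mathfrak m\smallsetminus\mathfrak a$. The kernel $V[x]$ and the cokernel $V/xV$ have annihilators strictly larger than $\mathfrak a$, so neither detects $\tau$. Write $\tau=W'/W''$ with $W''\subset W'\subseteq W=\rT^iV$. Multiplication by $x$ on $W$ factors as
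$$\rT^iV\longrightarrow\rT^i(xV)\longrightarrow\rT^iV.$$
The cokernels of these two maps embed in $\rT^{1-i}(V[x])$ and in $\rT^i(V/xV)$. Therefore $\tau$ is not a subquotient of $W/xW$, and hence not of $W/x^nW$ for any $n$.

On the other hand, the Artin--Rees lemma gives, for large $n$,
$$(x^nW\cap W')^{C^\theta}\subseteq xW'\subseteq W''.$$
The image of $x^nW\cap W'$ in $\tau$ thus has no nonzero $C^\theta$-fixed vector, so it is zero. This makes $\tau$ a subquotient of $W/x^nW$. The contradiction proves the claim.

It follows that $V$ is admissible. It is also finitely generated, so it has finite length. By the long exact sequence, some irreducible $G\rtimes\Gamma$-subquotient $\Pi$ of $V$ detects $\tau$. This $\Pi$ is not induced from $G$, since its Tate cohomology is nonzero. The only irreducible $k[\Gamma]$-module is the trivial one, so Clifford theory shows that $\Pi|_G$ is irreducible.
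\end{proof}

\subsection{Proof of Theorem~\ref{thm:bc}}
The existence of $\Pi$ is Proposition~\ref{prop:exists}, applied to $\operatorname{Res}_{E/F}\bL_E$ and $\tau=\pi^{(\ell)}$.

For the identities, take $\bG=\operatorname{Res}_{E/F}\bH_E$, so that $\bG^\theta=\bH$. Let $P$ be the group of $E$-points of the given parabolic subgroup of $\bH$. Then $M=\bL(E)$ and $M_H=\bL(F)$. On $M_H$ we have $\delta_P^{1/2}=(\delta_{P_H}^{1/2})^\ell$, that is,
\begin{equation}\label{eq:frob}
(\delta_{P_H}^{1/2})^{\ell}=\varepsilon\,\delta_{P_H}^{1/2}.
\end{equation}

The chosen measures match. Indeed, identify the unipotent radical over $F$ with an affine space $\mathbb A^n$. An invariant form is then $t\,dx_1\wedge\dots\wedge dx_n$ with $t\in F^\times$. The set $\mathfrak o_E^n$ has volume $|t|_F^\ell$, and its set of fixed points $\mathfrak o_F^n$ has volume $|t|_F$. These numbers are equal in $\mathbb F_\ell$, and we conclude by Lemma~\ref{lem:smith}(iii).

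In the quasisplit case, write the character in the Whittaker datum of $\bH(F)$ as $\psi=\psi_0\circ\nu$, where $\nu$ is an $F$-homomorphism to the additive group. Over $E$ we use the character $\psi_0\circ\operatorname{Tr}_{E/F}\circ\,\nu$ and the same element $w$. This datum is $\theta$-compatible, and its character restricts to $\psi^\ell$ on the $F$-points. If $\pi$ is generic for $\psi$, then $\pi^{(\ell)}$ is generic for $\psi^\ell$.

Theorems~\ref{thm:main} and~\ref{thm:local} now give the genericity of $\Pi$ in the generic case, and the identities
$$j^G(\Pi)(\xi)=j^H(\pi^{(\ell)}\varepsilon)(\chi^\ell),\qquad
c^G(\Pi)(\xi)=c^H(\pi^{(\ell)}\varepsilon)(\chi^\ell).$$
The last term is formed with the character $\psi^\ell$.

Finally, transport the definitions of $j^H(\pi)(\chi)$ and $c^H(\pi)(\chi)$ by the automorphism $x\mapsto x^\ell$ of $k$. This automorphism fixes the measures, which take values in $\mathbb F_\ell$, and it carries $\psi$ to $\psi^\ell$. By \eqref{eq:frob}, it carries the normalized inductions of $\pi\chi$ from $P_H$ and $\oP_H$ to those of $\pi^{(\ell)}\varepsilon\chi^\ell$. The two right sides above are therefore $j^H(\pi)(\chi)^\ell$ and $c^H(\pi)(\chi)^\ell$. \qed

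\end{document}
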